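\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Universally tight open books of genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which open books with page a one-holed torus support universally tight contact structures. The main case is that of a pseudo-Anosov monodromy with fractional Dehn twist coefficient $\frac12$, where the contact structure is tight but does not come from a taut foliation. We show that it is virtually overtwisted unless the manifold is a lens space or a connected sum of two lens spaces. In fact the universal abelian cover is already overtwisted. The construction starts from the pure three-braid with which Lekili produced right-veering, overtwisted open books on the four-holed sphere. As an application, we also decide universal tightness for all monodromies of the four-holed sphere with equal boundary exponents.
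\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a closed oriented $3$--manifold and let $\xi$ be a tight contact structure on $Y$. One calls $\xi$ \emph{universally tight} if its pull-back to the universal cover is tight, and \emph{virtually overtwisted} if its pull-back to some finite cover is overtwisted. Fundamental groups of $3$--manifolds are residually finite, so exactly one of these holds. By Giroux's correspondence \cite{G}, $\xi$ is encoded by an abstract open book $(S,h)$, and one would like to tell from $h$ which case occurs. We write $(Y_h,\xi_h)$ for the contact manifold supported by $(S,h)$.

The first page with a non-abelian mapping class group and connected boundary is the one-holed torus $T$. Its mapping class group is the braid group $B_3$, generated by the right-handed Dehn twists $\sigma_1,\sigma_2$ around two curves meeting once. Put $\Delta=\sigma_1\sigma_2\sigma_1$, so that $\Delta^2$ is central and $\Delta^4$ is the boundary twist. By Murasugi \cite{Mu}, every element is conjugate to one of the following, with $d\in\Z$:
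\begin{itemize}
\item[(I)] $\Delta^{2d}\sigma_1^{a_0}\sigma_2^{-1}\cdots\sigma_1^{a_{m-1}}\sigma_2^{-1}$, where $m\ge1$ and the $a_i\geq 0$ are not all zero;
\item[(II)] $\Delta^{2d}\sigma_2^{n}$, where $n\in\Z$;
\item[(III)] $\Delta^{2d}\sigma_1^{-j}\sigma_2^{-1}$, where $j\in\{1,2,3\}$.
\end{itemize}
Those of type (I) are the pseudo-Anosov classes, and their fractional Dehn twist coefficient is $d/2$. We recall what is known.
\begin{itemize}
\item $\xi_h$ is tight if and only if $h$ is right-veering. This holds exactly when $d\ge1$, or $h$ is of type (II) with $d=0$ and $n\ge0$. These results are due to Honda, Kazez and Mati\'c \cite{HKM3} and Baldwin \cite{Ba1}.
\item If $h$ is pseudo-Anosov with coefficient at least $1$, then $\xi_h$ is a perturbation of a taut foliation and is universally tight \cite[Theorem 1.2]{HKM2}. The Reeb-dynamical method of Colin and Honda \cite{CH} covers the same range in genus one.
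\item If $h$ is pseudo-Anosov with coefficient $\frac12$, then $Y_h$ is an L-space \cite{Ba2}, and neither method applies.
\end{itemize}
In the last case the answer can sometimes be extracted from a classification of all tight structures on $Y_h$, as for lens spaces \cite{G2,Honda}. See \cite{CM,MN} for virtual overtwistedness on particular families of hyperbolic manifolds. We know of no general result. Our first theorem gives the answer for every monodromy.

\begin{theorem}\label{theorem1}
The open book $(T,h)$ supports a universally tight contact structure if and only if $h$ is right-veering and is not conjugate to
\begin{equation}\label{bad}
\Delta^{2}\,\sigma_1^{a_0}\sigma_2^{-1}\,\sigma_1^{a_1}\sigma_2^{-1}\cdots\sigma_1^{a_{m-1}}\sigma_2^{-1}\qquad\text{with } m\ge3 \text{ and all } a_i\ge0 .
\end{equation}
In particular, if $Y_h$ is hyperbolic, then $\xi_h$ is universally tight if and only if the fractional Dehn twist coefficient of $h$ is at least $1$.
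\end{theorem}

The main step is to find an overtwisted cover for the monodromies \eqref{bad}. The same kind of cover works for all of them.

\begin{theorem}\label{theorem2}
If $h$ is as in \eqref{bad}, then $H_1(Y_h)$ is finite, and the universal abelian cover of $(Y_h,\xi_h)$ contains a transverse unknot of self-linking number $+1$. Hence this cover is overtwisted.
\end{theorem}

The idea comes from planar open books. Lekili \cite{Le} describes the monodromies of the four-holed sphere $P$ by framed pure three-braids. From the braid $\Delta^2\sigma_1^{-4}$ he obtains monodromies which are right-veering and not destabilizable, and which nevertheless support overtwisted contact structures. His examples were extended by Lisca \cite{Li}, Ito and Kawamuro \cite{IK2}, and Park \cite{Pa}. On the torus $T$ the same braid gives a Stein fillable contact structure. However, a pure three-braid gives \emph{commensurable} open books on $P$ and on $T$, so the phenomenon found by Lekili must be hidden in a cover of the genus one open book.

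To state this precisely, let $a,b,c,d$ be the boundary parallel curves of $P$, let $e,f$ be two curves meeting twice, and write $\tau_x$ for the right-handed twist around $x$. To a pure braid
\[
\beta=\Delta^{2k}\sigma_1^{2\epsilon_1}\sigma_2^{2\eta_1}\cdots\sigma_1^{2\epsilon_r}\sigma_2^{2\eta_r}
\quad\text{we associate}\quad
\phi_\beta=(\tau_a\tau_b\tau_c\tau_d)^k\,\tau_e^{\epsilon_1}\tau_f^{\eta_1}\cdots\tau_e^{\epsilon_r}\tau_f^{\eta_r}.
\]
These are exactly the monodromies whose four boundary exponents agree in the normal form of \cite{Le}.

\begin{theorem}\label{theorem3}
The contact manifolds supported by $(P,\phi_\beta)$ and $(T,\beta)$ have a common finite cover. Thus $(P,\phi_\beta)$ supports a universally tight contact structure if and only if $\beta$ is right-veering and is not conjugate to a braid \eqref{bad}.
\end{theorem}

For general $h$ there is no planar open book to compare with, and we build the disc directly in the cover. It has two negative elliptic points joined by one negative hyperbolic point. This shape, and the technique of drawing a disc page by page, are due to Ito and Kawamuro \cite{IK1,IK2}. What we add is a way of reading such a disc off a lattice path, and a proof that it is always embedded in the universal abelian cover.

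We use the following conventions. Mapping classes are composed as functions. The mapping torus of $h$ is $S\times[0,1]/(x,1)\sim(h(x),0)$, oriented as a product. Left and right refer to the orientation of the page, and $\R^2$ has its usual orientation.

\section{A topological study of genus one open books}

\subsection{Three-braids and linear models}\label{linear}

We take for $T$ the torus $\R^2/\Z^2$ with the origin replaced by its circle of directions. Then $SL_2(\Z)$ acts on $T$, and $\partial T=\R/2\pi\Z$ is parametrized by the counterclockwise angle $\theta$. A mapping class relative to the boundary is the same as a pair $(M,F)$, where $M\in SL_2(\Z)$ and $F:\R\to\R$ is a lift of the action of $M$ on $\partial T$. The lift records how to isotope $M$, in a collar, to the identity on the boundary. The twists $\sigma_1$ and $\sigma_2^{-1}$ have matrices
\[
\begin{pmatrix}1&1\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\1&1\end{pmatrix},
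\]
with the lifts that have fixed points. Both lifts map $[0,\frac\pi2]$ into itself. The element $\Delta^2$ is $(-I,\ \theta\mapsto\theta-\pi)$.

In these terms $Y_h$ is a Dehn filling of the mapping torus of $M$. A path $\theta(t)$, $t\in[0,1]$, closes up to a meridian of the binding precisely when
\begin{equation}\label{meridian}
\theta(0)=F(\theta(1)).
\end{equation}

\subsection{Covers}

\begin{proposition}\label{cover}
Let $S'\to S$ be a finite unbranched cover. Suppose that $h'$ is a lift of $h$ which fixes $\partial S'$ pointwise. Then $Y_{h'}$ is an unbranched cover of $Y_h$, and $\xi_{h'}$ is the pull-back of $\xi_h$.
\end{proposition}

\begin{proof}
The induced covering of mapping tori takes each meridian $\{x\}\times[0,1]$, $x\in\partial S'$, homeomorphically to a meridian. It therefore extends to a covering of the solid tori around the binding. The pull-back of a contact form adapted to $(S,h)$ is adapted to $(S',h')$.
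\end{proof}

For a finite index sublattice $L\subset\Z^2$, let $T_L$ be $\R^2/L$ with each point of $\Z^2/L$ replaced by its circle of directions. This is a regular cover of $T$. It has one boundary circle $C_x$ for each $x\in\Z^2/L$.

\medskip
\emph{Proof of Theorem \ref{theorem3}, assuming Theorem \ref{theorem1}:} Take $L=2\Z^2$. The involution $-I$ acts freely on $T_L$, and the quotient is a four-holed sphere $P$. Thus $T_L$ covers both $T$ and $P$.

The curve defining $\sigma_1$ has two preimages in $T_L$, each of degree two. They are exchanged by $-I$ and project to a curve $e\subset P$. The product of the twists around these two preimages lifts both $\sigma_1^2$ and $\tau_e$. In the same way $\sigma_2^2$ and $\tau_f$ have a common lift.

Next consider the map of $T_L$ which is $-I$ away from the boundary and a right-handed half twist in each of the four collars. It lifts both $\Delta^2$ and $\tau_a\tau_b\tau_c\tau_d$.

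All three lifts fix $\partial T_L$ pointwise. So $\beta$ and $\phi_\beta$ have a common lift fixing the boundary, and Proposition \ref{cover} gives the common cover. In particular the two contact manifolds have the same universal cover. \qed

\subsection{A lattice path}\label{path}

From here until the end of Section \ref{discs}, $h$ is as in \eqref{bad}. Extend the $a_i$ periodically to all $i\in\Z$, and put $b_i=a_i+2$. The matrix of $\sigma_1^{a_i}\sigma_2^{-1}$ is
\[
X_i=\begin{pmatrix}1+a_i&a_i\\1&1\end{pmatrix}.
\]
Define $B_i$ for $i\in\Z$ by $B_0=I$ and $B_{i+1}=B_iX_i$. Let $v_i$ be the first column of $B_i$, and put $B=B_m$. We have $v_{i+1}=B_i(1+a_i,1)^{t}$ and $v_{i-1}=B_i(1,-1)^{t}$. Therefore
\begin{equation}\label{rec}
\det(v_i,v_{i+1})=1,\qquad v_{i-1}+v_{i+1}=b_iv_i,\qquad v_{i+m}=Bv_i .
\end{equation}
The vectors $v_0,\dots,v_m$ lie in the closed first quadrant, with angles $0=\theta_0<\dots<\theta_m<\frac\pi2$. By Section \ref{linear}, $h$ is the pair $(-B,F)$ with
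\begin{equation}\label{F}
F(\theta_0)=\theta_m-\pi,\qquad F(\theta+\pi)=F(\theta)+\pi .
\end{equation}

Let $L=(I+B)\Z^2$ and $H=\Z^2/L$. Then $H=H_1(Y_h)$, and its order is $2+\operatorname{tr}B\ge4$. The matrix $-B$ preserves $L$ and acts trivially on $H$. So $h$ lifts to a map $\tilde h$ of $T_L$ fixing the boundary pointwise. By Proposition \ref{cover}, the open book $(T_L,\tilde h)$ supports the universal abelian cover of $(Y_h,\xi_h)$. On each boundary circle of $T_L$ the meridians are still given by \eqref{meridian}.

Write $\equiv$ for congruence modulo $L$, and put
\[
u=v_{m-1}-v_m .
\]
The next proposition is what will make our disc embedded.

\begin{proposition}\label{arith}
For $0\le j\le m-1$ we have
\[
\text{\rm(a)}\ \ v_j\not\equiv0,\qquad\text{\rm(b)}\ \ v_j\not\equiv v_{j+1},\qquad\text{\rm(c)}\ \ v_j\not\equiv u .
\]
In particular $u\not\equiv0$.
\end{proposition}

\begin{proof}
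By \eqref{rec}, the group $H$ is presented by the generators $v_i$, $i\in\Z$, and the relations $v_{i-1}+v_{i+1}=b_iv_i$ and $v_{i+m}=-v_i$. Hence a congruence $\sum_{i=0}^{m-1}f_iv_i\equiv0$ means that there is an integer sequence $z_i$ with
\[
z_{i+m}=-z_i,\qquad f_i=b_iz_i-z_{i-1}-z_{i+1}\quad(0\le i\le m-1).
\]
In each of the three cases the $f_i$ are not all zero, so $z\neq0$.

Put $\delta_i=z_{i+1}-z_i$ and $N=\sum_{i=0}^{m-1}|\delta_i|$. Since $z_{j+m}=-z_j$, the number $N$ is even and $N\ge2|z_j|$ for every $j$. In particular $N>0$. Summation by parts gives
\[
E:=\sum_{i=0}^{m-1}f_iz_i=\sum_{i=0}^{m-1}\delta_i^2+\sum_{i=0}^{m-1}a_iz_i^2 .
\]
Thus $E\ge\delta_j^2+(N-|\delta_j|)\ge N>0$ for every $j$.

(a) If $v_j\equiv0$, then $E=z_j\le N/2$, which is impossible.

(b) If $v_{j+1}-v_j\equiv0$, then $E=\delta_j$. This forces $\delta_j=1$ and $N=1$, whereas $N$ is even.

(c) If $v_j+v_m-v_{m-1}\equiv0$, then $E=z_j+\delta$, where $\delta=\delta_{m-1}$. Using $z_0=-z_m$, we get
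\[
N-|\delta|\ \ge\ |z_j-z_0|+|z_j-z_{m-1}|\ \ge\ 2z_j-z_0-z_{m-1}\ =\ 2z_j+\delta .
\]
So $z_j+\delta\ge\delta^2+2z_j+\delta$, that is, $z_j\le-\delta^2$. Then $E\le\delta-\delta^2\le0$, a contradiction.

The last assertion is (b) with $j=m-1$.
\end{proof}

\section{Overtwisted discs}\label{discs}

We first recall how to compute a self-linking number from the pages of an open book. Let $D$ be an embedded oriented surface whose boundary is a closed braid, positively transverse to the pages. Suppose that $D$ meets the binding transversely, and that all its tangencies with the pages are saddles. Let $e_\pm$ be the numbers of positive and negative intersections with the binding (the \emph{elliptic} points). Let $h_\pm$ be the numbers of saddles at which the orientations of $D$ and of the page agree or disagree (the \emph{hyperbolic} points). Then $\partial D$ is a transverse link for a supported contact structure, and by \cite[Section 3]{IK1}
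\begin{equation}\label{sl}
\operatorname{sl}(\partial D,[D])=-(e_+-e_-)+(h_+-h_-),\qquad \chi(D)=(e_++e_-)-(h_++h_-).
\end{equation}
In a tight contact manifold $\operatorname{sl}(\partial D,[D])\le-\chi(D)$ \cite{El}.

A generic page $S\times\{t\}$ will meet $D$ in arcs. Each arc runs from a positive elliptic point either to a negative elliptic point or to a free tip on $\partial D$, and we orient it in this direction. The positive normal of $D$ then points to the right of the arc. Seen from a negative elliptic point, looking along its arc into the page, the normal points to the left.

As $t$ increases through a saddle, two arcs are joined by a band. Near the saddle, write $D$ as a graph $t=g(x,y)$. If the band is attached on the side of the positive normal, then that normal is a positive multiple of $(\nabla g,-1)$, and the saddle is negative. This gives the following rule.

\begin{quote}
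$(*)$ \emph{A band attached on the left of an arc, as seen from its negative elliptic point, gives a negative saddle. A band attached on the right gives a positive saddle.}
\end{quote}

\emph{Proof of Theorem \ref{theorem2}:} We construct $D$ in the mapping torus of $-B$ on $T_L$, and then cap it off with meridian discs. A primitive lattice segment $[x,y]$ defines an embedded arc in $T_L$ from $C_x$ to $C_y$. Put
\[
\gamma_i=[0,v_i],\qquad\gamma_i'=[u,u-v_i]\qquad(0\le i\le m-1).
\]
We call the endpoints on $C_0$ and $C_u$ \emph{inner} and the other endpoints \emph{outer}. By Proposition \ref{arith}, $C_0\ne C_u$, and no outer endpoint lies on $C_0$ or $C_u$.

For $1\le i\le m-1$, the lattice segments in the directions $v_i$, $v_{i-1}$ and $v_i-v_{i-1}$ triangulate the plane. The arcs $\gamma_i,\gamma_{i-1},\gamma_i',\gamma'_{i-1}$ are edges of the induced triangulation of $\R^2/L$. They are distinct edges, since only the first two meet $C_0$ and only the last two meet $C_u$.

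\medskip
\noindent{\bf The long arcs.} At $t=0$ we start with the arcs $[0,-v_m]$ and $[u,u+v_m]$. They are opposite sides of the parallelogram with vertices
\[
0,\qquad -v_m,\qquad u,\qquad v_{m-1}.
\]
These vertices are listed counterclockwise, and the interior of the parallelogram embeds in $T_L$. The two arcs are distinct because $v_{m-1}\not\equiv0$. Join them by a band across the parallelogram. Then straighten the result, sliding the endpoints across the four corners. We obtain the other two sides, which are $\gamma_{m-1}$ and $\gamma'_{m-1}$. The band lies on the left of both arcs as seen from their inner endpoints.

Next, for $i=m-1,m-2,\dots,1$ in turn, we replace $\gamma_i$ by $\gamma_{i-1}$ and then $\gamma_i'$ by $\gamma_{i-1}'$. Each replacement is one saddle, as follows.

Let $\Theta$ be the triangle with vertices $0,v_i,v_{i-1}$. It lies on the right of $\gamma_i$ as seen from $C_0$, and it is disjoint from the other long arc $\gamma'_i$. Begin with a very short arc with a free tip, issuing from the outer endpoint of $\gamma_{i-1}$. Lengthen it along $\gamma_{i-1}$ until it is close to $C_0$. Bend the tip around inside $\Theta$, so that it runs beside $\gamma_i$ in the opposite direction, and join the two by a band. This produces two new arcs. One ends on $C_0$, and we straighten it to $\gamma_{i-1}$ by sliding its inner endpoint across the corner of $\Theta$. The other issues from the outer endpoint of $\gamma_i$ and has a free tip, and we shrink it until it is very short.

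The replacement of $\gamma_i'$ is the same, using the triangle with vertices $u,u-v_i,u-v_{i-1}$. This triangle is disjoint from $\gamma_{i-1}$.

At $t=1$ we arrive at $\gamma_0$ and $\gamma_0'$. Since $Bv_0=v_m$ and $-Bu\equiv u$, the map $-B$ takes these to $[0,-v_m]$ and $[u,u+v_m]$. So the long arcs close up in the mapping torus.

\medskip
\noindent{\bf The inner endpoints.} The angle of the inner endpoint on $C_0$ starts at $\theta_m-\pi$. It increases to $\theta_{m-1}$ across the corner of the parallelogram, and then decreases to $\theta_0$. By \eqref{meridian} and \eqref{F}, this endpoint traces a meridian. The angle of the endpoint on $C_u$ is larger by $\pi$ at each stage, so it traces a meridian too.

\medskip
\noindent{\bf The outer endpoints.} Each of the $2m-2$ replacements brings one outer endpoint into use and retires another. The band across the parallelogram only exchanges the two outer endpoints in use. So there are $2m-2$ outer endpoints. While in use, each traces a segment in a boundary torus of the mapping torus, transverse to the pages, and these segments are disjoint. We must complete them to disjoint meridians.

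We claim that for every $x\in H$ there is a time at which no endpoint on $C_x$ is in use. Since $m\ge3$, the long arcs pass through the four positions
\[
(\gamma_{m-1},\gamma'_{m-1}),\quad(\gamma_{m-2},\gamma'_{m-1}),\quad(\gamma_{m-2},\gamma'_{m-2}),\quad(\gamma_{m-3},\gamma'_{m-2}).
\]
Suppose that $C_x$ carries an outer endpoint in all four. As $v_{m-1}\not\equiv v_{m-2}$, the first two positions give $x\equiv u-v_{m-1}$. As $v_{m-2}\not\equiv v_{m-3}$, the last two give $x\equiv u-v_{m-2}$. This contradicts Proposition \ref{arith}(b), and the claim follows.

Now fix $x\not\equiv0,u$. On the boundary torus corresponding to $C_x$, choose a vector field which has $t$--component $1$ and is tangent to the segments. By the claim there is an interval of time containing no segment. By changing the field in that interval, we can make all its orbits meridians. After a small perturbation away from the segments, followed by the same correction, different segments lie on different orbits. These orbits are the required disjoint meridians.

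At the times when an outer endpoint is not in use, we let it carry a very short arc normal to the boundary. If these arcs are short enough, they miss each other and all the other arcs.

\medskip
\noindent{\bf The count.} The arcs sweep out an embedded oriented surface in the mapping torus. Its boundary consists of $2m$ disjoint meridians and a closed braid traced by the free tips. Cap off the meridians with meridian discs, and call the result $D$.

The outer endpoints give positive elliptic points, and the inner endpoints give negative ones. By $(*)$, the band across the parallelogram is a negative saddle and the replacements are positive saddles. Thus
\[
e_+=2m-2,\qquad e_-=2,\qquad h_+=2m-2,\qquad h_-=1 .
\]
Every positive elliptic point is joined by an arc to a negative one, and the two negative ones are joined through the negative saddle. So $D$ is connected. By \eqref{sl} it has Euler characteristic $1$, so it is a disc, and
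\[
\operatorname{sl}(\partial D)=-(2m-4)+(2m-3)=1 .
\]
Hence $(T_L,\tilde h)$ supports an overtwisted contact structure. \qed

\begin{remark}
By Hofer's theorem \cite{Ho}, every Reeb flow of an overtwisted contact structure has a contractible closed orbit. Applying this in the cover, we see that for $h$ as in \eqref{bad} every Reeb flow of $\xi_h$ has a contractible closed orbit.
\end{remark}

\section{Universal tightness}

In this section we finish the proof of Theorem \ref{theorem1}. The remaining cases are treated in three propositions.

\begin{proposition}\label{sum}
If $p,q\ge0$, then $(T,\sigma_1^p\sigma_2^q)$ supports a universally tight contact structure.
\end{proposition}

\begin{proof}
This open book is a Murasugi sum of two annuli. By \cite{To}, it supports the connected sum of the standard tight structures on $L(p,p-1)$ and $L(q,q-1)$, where $L(0,-1)$ means $S^1\times S^2$. Both summands are universally tight. A finite cover of the sum is a connected sum of covers of the summands and of copies of the tight $S^1\times S^2$. So it is tight by \cite{Co}.
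\end{proof}

\begin{proposition}\label{milnor}
Let $d\ge1$. If $h$ is of type {\rm(III)}, or of type {\rm(II)} with $n\ge0$, then $\xi_h$ is universally tight.
\end{proposition}

\begin{proof}
For $j=1,2,3$, the braid of type (III) is conjugate to $(\sigma_1\sigma_2)^{3d-1}$, $\Delta^{2d-1}$ and $(\sigma_1\sigma_2)^{3d-2}$ respectively. These three braids, and $\Delta^{2d}\sigma_2^n$, are traced up to conjugacy by the roots $y$ of
\[
y^3-x^{3d-1},\qquad y(y^2-x^{2d-1}),\qquad y^3-x^{3d-2},\qquad(y-2x^d)(y^2-x^{2d+n})
\]
as $x$ goes around a small circle. If $g$ is the corresponding polynomial, then $(T,h)$ is the Milnor open book of the function $x$ on the surface germ $z^2=g(x,y)$. A Milnor open book supports the canonical contact structure of the link \cite{CNP}, and canonical contact structures are universally tight \cite{LO}.
\end{proof}

\begin{proposition}\label{reducible}
If $h=\Delta^{2d}\sigma_2^n$ with $d\ge2$, then $\xi_h$ is universally tight.
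\end{proposition}

\begin{proof}
We construct an adapted contact form without contractible Reeb orbits. Then every finite cover is tight by \cite{Ho}, which suffices.

Let $\iota$ be the hyperelliptic involution of $T$. Choose an invariant annulus $A=[-1,1]\times\R/\Z$ around the curve defining $\sigma_2$, with $\iota(s,\vartheta)=(-s,-\vartheta)$. Choose coordinates $(r,\psi)$ near $\partial T=\{r=1\}$, with $\psi\in\R/\Z$ and $\iota(r,\psi)=(r,\psi+\frac12)$. For small $\varepsilon>0$ there is an $\iota$--invariant one-form $\lambda$ with $d\lambda>0$, equal to $\varepsilon s\,d\vartheta$ on $A$ and to $r\,d\psi$ near $\partial T$.

Represent $\sigma_2^n$ by a shear $(s,\vartheta)\mapsto(s,\vartheta+\chi(s))$ of $A$, with $\chi$ monotone and $\chi'$ even. Let $g$ be its composition with $\iota^d$. Then $g^*\lambda=\lambda+dG$, where $G$ is supported in $A$ and $|G|\le\varepsilon|n|$. Take $\varepsilon|n|<1$. The contact form $dt+\lambda$ descends to the quotient of $T\times\R$ by
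\[
(x,t)\longmapsto\bigl(g(x),\ t-\tfrac d2-G(x)\bigr),
\]
which is the mapping torus of $g$. Its Reeb field is $\partial_t$. The characteristic foliation of the boundary consists of circles along which $(\psi,t)$ changes by $(-\frac d2,\frac d2)$. Since $\psi$ runs in the direction opposite to $\theta$, these are the meridians \eqref{meridian} of $h$. Collapsing them \cite{Ler} gives a contact form on $Y_h$ adapted to $(T,h)$.

Let $Z\subset Y_h$ be the mapping torus of $g|_A$, and let $X$ be the closure of its complement. The Reeb orbits in $X$ are the fibres of a Seifert fibration.
\begin{itemize}
\item If $d$ is even, the base of $X$ is an annulus with at most one cone point, of order $d/2$, and $Z$ is a thickened torus.
\item If $d$ is odd, the base of $X$ is a disc with cone points of orders $2$ and $d\geq 3$, and $Z$ is a twisted interval bundle over the Klein bottle.
\end{itemize}
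In both cases $X$ and $Z$ have incompressible boundary, so their fundamental groups inject into $\pi_1(Y_h)$. The fibres of $X$ have infinite order in $\pi_1(X)$. A closed orbit in $Z$ has positive degree over the circle, so it has infinite order in $\pi_1(Z)$. Hence no closed orbit is contractible.
\end{proof}

\emph{Proof of Theorem \ref{theorem1}:} If $h$ is not right-veering, then $\xi_h$ is overtwisted \cite{HKM1}. If $h$ is conjugate to \eqref{bad}, then $\xi_h$ is not universally tight by Theorem \ref{theorem2}. Suppose that neither holds, and put $h$ in Murasugi's form.

If $d=0$, then $h=\sigma_2^n$ with $n\ge0$, and Proposition \ref{sum} applies. For $d\ge1$, Proposition \ref{milnor} covers type (III), and type (II) with $n\ge0$. For $d\ge2$, type (I) is covered by \cite[Theorem 1.2]{HKM2} and type (II) by Proposition \ref{reducible}.

What is left is $d=1$, with $h$ of type (I), or of type (II) with $n<0$. Then $h$ is a word of the shape \eqref{bad}, but with $m=1$ or $m=2$. Since $\sigma_2^{-1}=\sigma_1\Delta^{-1}\sigma_1$, it is conjugate to
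\[
\Delta^2\sigma_1^{b_0}\Delta^{-1}=\sigma_1^{b_0+1}\sigma_2\sigma_1
\qquad\text{or}\qquad
\Delta^2\sigma_1^{b_0}\Delta^{-1}\sigma_1^{b_1}\Delta^{-1}=\sigma_1^{b_0}\sigma_2^{b_1},
\]
where $b_i=a_i+2$. The first of these is conjugate to $\sigma_1^{b_0+2}\sigma_2$. So Proposition \ref{sum} applies in both cases.

Finally, suppose that $Y_h$ is hyperbolic. Then $h$ is of type (I). The case $d=1$, $m\le2$ does not occur, since it gives a lens space or a connected sum of two lens spaces. Hence $\xi_h$ is universally tight exactly when $d\ge2$. \qed

\section{Examples}

\subsection{The lens space $L(4,1)$} The simplest monodromy \eqref{bad} is $\Delta^2\sigma_2^{-3}$. Here $v_i=(1,i)$, and $(x,y)\mapsto x+2y$ identifies $H$ with $\Z/4$. The classes of $v_0,v_1,v_2$ are $1,3,1$, and the class of $u$ is $2$. The manifold is $L(4,1)$, and Theorem \ref{theorem2} gives an overtwisted structure on its universal cover $S^3$.

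This agrees with the classification on lens spaces. The Euler class of $\xi_h$ vanishes by \cite{EO}, and the tight structure on $L(4,1)$ with vanishing Euler class is virtually overtwisted \cite{G2,Honda}.

\subsection{Lekili's braid} For $\beta=\Delta^2\sigma_2^{-4}$ we have $L=2\Z^2$. So the cover in Theorem \ref{theorem2} is the common cover of Theorem \ref{theorem3}. The planar monodromy is $\tau_a\tau_b\tau_c\tau_d\tau_f^{-2}$, which itself supports an overtwisted structure \cite{IK2}. On the torus,
\[
\Delta^2\sigma_2^{-4}=\sigma_1\cdot(\sigma_2^{2}\sigma_1\sigma_2^{-2})
\]
is a product of two right-handed twists. Every monodromy \eqref{bad} with $m=3$ or $m=4$ is obtained from this one by inserting right-handed twists. All of these contact structures are therefore Stein fillable and virtually overtwisted.

\subsection{Dehn fillings} Suppose that $\xi$ is supported by a rational open book \cite{BEV} with page $T$, whose boundary wraps $k$ times around the binding. A meridian of the binding meets each page $k$ times. So the $k$--fold cyclic cover of the mapping torus extends to an unbranched cover of the closed manifold, on which the open book is integral. Hence Theorem \ref{theorem1} also decides universal tightness for these rational open books.

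For instance, for odd $m$ the manifold with monodromy $\Delta^2(\sigma_1\sigma_2^{-1})^m$ covers a Dehn filling of the hyperbolic bundle with monodromy $\Delta^2\sigma_1\sigma_2^{-1}$, along a slope meeting the fibre $m$ times. By Thurston's Dehn filling theorem it is hyperbolic for large $m$. Thus infinitely many of the virtually overtwisted structures of Theorem \ref{theorem2} lie on hyperbolic manifolds.

\begin{remark}
The proof of Theorem \ref{theorem2} uses the fact that all the arcs are segments in a single lattice, so that embeddedness reduces to the congruences of Proposition \ref{arith}. We do not know the corresponding classification in higher genus, or for the four-holed sphere with unequal boundary exponents.
\end{remark}

\end{document}
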